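\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumptions}

\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Cores of strongly stable ideals without $G_d$]{Formulas for the Core of Strongly Stable Ideals \\ without the $G_d$ Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smith computed the core of a strongly stable ideal of degree two, assuming characteristic zero and the $G_d$ property. We give an explicit formula for the core of every strongly stable ideal of degree two, and of each of its powers, over any infinite field. We do the same for two families of arbitrary degree, one of which consists of all principal strongly stable ideals. The main tool is a sharpening of the adjoint Brian\c{c}on--Skoda theorem that holds for all monomial ideals. An example shows that no formula of this shape covers all strongly stable ideals of degree four.
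\end{abstract}

\maketitle

\section{Introduction}

A \emph{reduction} of an ideal $I$ is an ideal $J\subseteq I$ such that $JI^r=I^{r+1}$ for some $r$. Following Rees and Sally \cite{RS}, the elements that lie in every reduction of $I$ form the \emph{core} of $I$. Theorems of Brian\c{c}on--Skoda type produce such elements. In particular, Lipman \cite{Lip} showed that in a $d$-dimensional regular local ring the core of $I$ contains the adjoint ideal $\adj(I^d)$. Equality is known for several classes of zero-dimensional ideals \cite{HyS, PUV}. For ideals of positive dimension, the standard approach goes through general reductions and residual intersections \cite{CPU}. It requires conditions such as the \emph{$G_d$ property}, which asks that $I_\p$ be generated by $\operatorname{ht}\p$ elements for every prime $\p\supseteq I$ of height less than $d$. Without such conditions, general reductions need not determine the core \cite[Example 4.11]{CPU}.

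Let $R=k[X_1,\ldots,X_d]$, $\m_j=(X_1,\ldots,X_j)$ and $\m=\m_d$. A monomial ideal is \emph{strongly stable} if its set of monomials is closed under replacing a factor $X_j$ by $X_i$ with $i<j$. Suppose that $I$ is strongly stable of height $g$, is generated in degree two, and contains $X_1X_d$. Smith \cite[Theorem 5.1]{Smith} proved that $\core(I)=I\m^{g-1}$ if $k$ has characteristic zero and $I$ has the $G_d$ property. The last hypothesis is restrictive: for $g\ge2$ it means that $X_{g-1}X_d\in I$ \cite[Proposition 3.1]{Smith}, so that all rows but the last in the tableau of $I$ are full.

Corso, Nagel, Petrovi\'c and Yuen \cite{CNPY} found an explicit minimal reduction, and its reduction number, for an arbitrary tableau. Fouli, Monta\~no, Polini and Ulrich \cite{FMPU} described the core of a monomial ideal in terms of one general reduction, under $G_d$ and further hypotheses. They applied this to lex-segment ideals generated in one degree, which satisfy $G_d$; for these they conjectured an extension of Smith's formula and proved one inclusion and many cases. For monomial ideals generated in one degree with no residual conditions, they obtained bounds and a conjecture for the intersection of the homogeneous reductions.

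Our main result, Theorem \ref{main}, removes the $G_d$ hypothesis and the restriction on the characteristic from Smith's theorem, and it treats all powers at once. Let $k$ be infinite and let $I$ be any strongly stable ideal of degree two and height $g$. Write $I=\sum_{i=1}^gX_i\m_{\lambda_i}$ with $\lambda_1\ge\cdots\ge\lambda_g\ge g$, and let $t_s$ be the number of $i$ with $\lambda_i>s$. We show that $\core(I^n)$ is generated by the monomials $X_1^{a_1}\cdots X_d^{a_d}$ such that
\begin{equation}\label{quadratic}
(a_1+\cdots+a_{t_s})+(a_1+\cdots+a_s)>(n-1)(g+s)+g-t_s
\end{equation}
for all $s\in\{g,\lambda_1,\ldots,\lambda_g\}$. One consequence is that the $G_d$ property is necessary for Smith's formula. The theorem covers, more generally, the ideals $\sum_iX_i\m_{\lambda_i}^{\delta-1}$ of any degree $\delta\ge2$. The same method applies to the \emph{principal} strongly stable ideals, which are the products of the $\m_j$. For $s_1\le\cdots\le s_\delta$ it gives (Theorem \ref{principal})
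\[
\core(\m_{s_1}\m_{s_2}\cdots\m_{s_\delta})=\m_{s_1}\,\m_{s_2}^{s_1}\,\m_{s_3}^{s_2}\cdots\m_{s_\delta}^{s_{\delta-1}}.
\]
In all of these cases the core commutes with localization.

Both formulas are instances of one expression. For a monomial ideal $I$, let $I_{[j]}$ be the ideal obtained by setting $X_{j+1}=\cdots=X_d=1$ in its generators, and put
\[
\Gamma(I)=\adj(I^d):I_{[1]}I_{[2]}\cdots I_{[d-1]}.
\]
We prove that $\Gamma(I)\subseteq\core(I)$ for every nonzero monomial ideal, and that equality holds for the ideals above. It is natural to ask whether equality holds for all strongly stable ideals. It does not: we exhibit one generated in degree four whose core is not integrally closed, and so is not defined by linear inequalities at all.

The paper is arranged as follows. Section 2 fixes notation and describes our first family of ideals. Section 3 proves the inclusion $\Gamma(I)\subseteq\core(I)$. Section 4 constructs special reductions that bound the core from above. In Section 5 we show that the two bounds agree, and we give examples that limit further extensions.

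\section{Preliminaries}

\begin{ass}
Throughout, $k$ is an infinite field of any characteristic, $R=k[X_1,\ldots,X_d]$, and $\pi=X_1\cdots X_d$. Monomial ideals are nonzero. We use the conventions $X_{d+1}=1$ and $\m_{d+1}=R$.
\end{ass}

A \emph{weight} is a nonzero vector $v\in\mathbb R_{\ge0}^d$. We put $v(X^a)=\sum v_ia_i$. For a polynomial or a monomial ideal, $v$ denotes the least weight of a monomial that occurs in it, and $v(0)=\infty$. If $J\subseteq I$ are monomial ideals, then $J$ is a reduction of $I$ exactly when they have the same Newton polyhedron, that is, when $v(J)=v(I)$ for all weights $v$ \cite[Section 1.4]{SH}.

The adjoint of a monomial ideal $I$ is
\begin{equation}\label{adj}
\adj(I)=\{u\in R: v(u\pi)>v(I)\text{ for all weights }v\}.
\end{equation}
This is due to Howald \cite{How}, and to H\"ubl and Swanson \cite[Theorem 4.1]{HuS} in arbitrary characteristic. For our purposes (\ref{adj}) may serve as the definition. It shows that $\adj(I^d)$ and $\Gamma(I)$ are integrally closed monomial ideals.

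\begin{lem}\label{local}
If $I\subseteq R$ is an ideal and $\n$ is a maximal ideal, then $\core(I)\subseteq\core(IR_\n)$.
\end{lem}

\begin{proof}
Let $J$ be a reduction of $IR_\n$. For each $N$, the ideal $(J\cap I)+\n^NI$ contains $J$ locally at $\n$ and equals $I$ locally at every other maximal ideal. It is therefore a reduction of $I$. Hence $\core(I)\subseteq\bigcap_N(J+\n^NR_\n)=J$.
\end{proof}

\begin{defn}\label{stair}
A \emph{staircase ideal} is an ideal of the form
\[
I=\sum_{i=1}^gX_i\,\m_{\lambda_i}^{\delta-1},\qquad \delta\ge2,\quad 1\le g\le d,\quad d+1\ge\lambda_1\ge\cdots\ge\lambda_g\ge g.
\]
For $g\le s\le d$, let $t_s$ be the number of $i$ with $\lambda_i>s$, and define a weight $w_s$ by
\[
w_s(X_i)=\begin{cases}\delta,& i\le t_s,\\ 1,& t_s<i\le s,\\ 0,& i>s.\end{cases}
\]
Finally, let $S=\{g,\lambda_1,\ldots,\lambda_g\}\setminus\{d+1\}$.
\end{defn}

A staircase ideal is strongly stable and satisfies $\m_g^\delta\subseteq I\subseteq\m_g$. If $\lambda_1\le d$, it is generated in degree $\delta$. Every proper strongly stable ideal generated in degrees at most two is a staircase ideal with $\delta=2$: take $g=\max\{i\le d:X_i^2\in I\}$ and $\lambda_i=\max\{j\le d+1:X_iX_j\in I\}$.

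Note that $w_s(I)\ge\delta$, because for each $i\le g$ either $w_s(X_i)=\delta$ or $\lambda_i\le s$. The next lemma shows that these few weights are enough to check (\ref{adj}).

\begin{lem}\label{weights}
Let $I$ be a staircase ideal, let $N\ge1$, and let $u$ be a monomial with $w_s(u\pi)>N\delta$ for all $s\in S$. Then $u\in\adj(I^N)$.
\end{lem}

\begin{proof}
If $g<s\le d$ and $s\notin S$, then $t_s=t_{s-1}$, so $w_s\ge w_{s-1}$ in each coordinate. Thus $w_s(u\pi)>N\delta$ for all $s$ with $g\le s\le d$.

We must show that $v(u\pi)>Nv(I)$ for each weight $v$. This is clear if $v(I)=0$, so we may scale $v$ to have $v(I)=\delta$. Put $v_{d+1}=0$ and $\sigma_j=\min\{1,v_1,\ldots,v_j\}$. Since $\m_g^\delta\subseteq I$, we have $\sigma_g=1$, while $\sigma_{d+1}=0$. Hence
\[
v'=\sum_{s=g}^d(\sigma_s-\sigma_{s+1})\,w_s
\]
is a convex combination of the $w_s$, and it suffices to prove that $v'\le v$ in each coordinate.

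For $i>g$ we have $v_i'=\sigma_i\le v_i$. For $i\le g$ we have $v'_i=\delta-(\delta-1)\sigma_{\lambda_i}$. If $\sigma_{\lambda_i}=1$, then $v_i'=1\le v_i$. Otherwise $\sigma_{\lambda_i}=v_j$ for some $j\le\lambda_i$, and $v_i'\le v_i$ because $X_iX_j^{\delta-1}\in I$.
\end{proof}

\section{An Ideal Contained in Every Reduction}

In this section $I$ is an arbitrary monomial ideal. We use the Koszul complex of a reduction on a blowup, as do Lipman and Teissier \cite{LT} and Lipman \cite{Lip}. The new point is to twist the complex by a chain of line bundles, one for each cohomological degree. Primary components of small height also play a role in the Brian\c{c}on--Skoda theorem of Aberbach and Huneke \cite{AH} and in Huneke's cancellation theorem \cite{Hun}.

By a \emph{model} of $\mathbb A^d=\Spec R$ we mean a smooth toric variety $Y$ with a projective birational toric morphism to $\mathbb A^d$. We need two standard facts.
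\begin{enumerate}
\item[(i)] Given finitely many models and finitely many monomial ideals, some model dominates all of the former and makes all of the latter invertible. This follows by refining fans \cite[Section 2.6]{Ful}.
\item[(ii)] If $\rho:Y\to Y'$ is a morphism of models, then $\rho_*\omega_Y=\omega_{Y'}$ and $R^i\rho_*\omega_Y=0$ for $i>0$. This follows by duality from the corresponding statement for $\cO_Y$ \cite[Section 3.5]{Ful}; see also \cite{CR} for positive characteristic.
\end{enumerate}

Using $dX_1\wedge\cdots\wedge dX_d$, we regard $\omega_Y$ as a sheaf of rational functions. It is then $\cO_Y(\sum_v(v(\pi)-1)D_v)$, where $v$ runs over the primitive ray generators of the fan and $D_v$ is the corresponding divisor. By (ii) and (\ref{adj}), if $\cL=I\cO_Y$ is invertible, then
\begin{equation}\label{sections}
H^0(Y,\omega_Y)=R\qquad\text{and}\qquad\adj(I^d)\subseteq H^0(Y,\omega_Y\otimes\cL^d).
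\end{equation}
Recall also that if a projective morphism to an affine variety has fibers of dimension less than $j$, then $H^j$ vanishes on all coherent sheaves on its source \cite[Corollary III.11.2]{Har}. In particular, $H^d$ vanishes on every model.

Put $P_0=R$ and $P_j=I_{[1]}\cdots I_{[j]}$.

\begin{lem}\label{vanish}
There is a model $Y$ on which $I$ and all $I_{[j]}$ are invertible and
\[
H^j\big(Y,\omega_Y\otimes(P_j\cO_Y)^{-1}\big)=0\qquad\text{for }1\le j\le d-1.
\]
\end{lem}

\begin{proof}
The generators of $P_j$ involve only $X_1,\ldots,X_j$. So $P_j$ becomes invertible on a model $Y_j=Y_j'\times\mathbb A^{d-j}$, where $Y_j'$ is a model of $\mathbb A^j$. The fibers of $Y_j\to\mathbb A^d$ have dimension less than $j$. Choose $Y$ dominating every $Y_j$ and making $I$ and all $I_{[j]}$ invertible. By (ii) and the projection formula, the group in question equals $H^j(Y_j,\omega_{Y_j}\otimes(P_j\cO_{Y_j})^{-1})$, which is zero.
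\end{proof}

\begin{thm}\label{BS}
Let $I\subseteq R$ be a monomial ideal, and let $A$ be $R$ or a localization of $R$. Then $\Gamma(I)A\subseteq\core(IA)$.
\end{thm}

\begin{proof}
Take $Y$ as in Lemma \ref{vanish} and replace it by its base change to $A$. By flatness the vanishing statements above remain true, and $H^0(\omega_Y)=A$.

Let $J=(f_1,\ldots,f_q)$ be a reduction of $IA$. Since $\cL=I\cO_Y$ is invertible, we have $J\cO_Y=\cL$. The Koszul complex of the surjection $\cO_Y^q\to\cL$ is therefore exact. It breaks into exact sequences of locally free sheaves
\begin{equation}\label{koszul}
0\longrightarrow\cZ_{j+1}\longrightarrow(\cL^{-j})^{\oplus\binom q{j+1}}\longrightarrow\cZ_j\longrightarrow0\qquad(j\ge0),
\end{equation}
where $\cZ_0=\cL$. For $0\le j\le d-1$, define the invertible sheaf of rational functions
\[
\cM_j=\omega_Y\otimes\cL^j\otimes(P_j\cO_Y)^{-1}.
\]
Since $I\subseteq I_{[j]}$ for all $j$, these sheaves form a chain
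\[
\cM:=\cM_{d-1}\subseteq\cdots\subseteq\cM_1\subseteq\cM_0=\omega_Y.
\]
Lemma \ref{vanish} says that $H^j(\cM_j\otimes\cL^{-j})=0$ for $1\le j\le d-1$.

We claim that the natural map
\[
\varphi_j:H^j(\cM\otimes\cZ_j)\longrightarrow H^j(\cM_{j-1}\otimes\cZ_j)
\]
is zero for $1\le j\le d$. We use descending induction. For $j=d$ both groups vanish. For $j<d$, the connecting maps of (\ref{koszul}) give a commutative square
\[
\begin{array}{ccc}
H^j(\cM\otimes\cZ_j)&\longrightarrow&H^{j+1}(\cM\otimes\cZ_{j+1})\\[3pt]
\big\downarrow{\scriptstyle\psi}&&\big\downarrow{\scriptstyle\varphi_{j+1}}\\[3pt]
H^j(\cM_j\otimes\cZ_j)&\longrightarrow&H^{j+1}(\cM_j\otimes\cZ_{j+1}).
\end{array}
\]
The bottom map is injective because $H^j(\cM_j\otimes\cL^{-j})=0$, and $\varphi_{j+1}=0$ by induction. Hence $\psi=0$. As $\varphi_j$ factors through $\psi$, the claim follows.

Now let $u\in\Gamma(I)$. By (\ref{sections}) we have $uP_{d-1}\cO_Y\subseteq\omega_Y\otimes\cL^d$. This means that $u\in H^0(\cM\otimes\cL)\subseteq H^0(\omega_Y\otimes\cL)$. Consider the exact sequence
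\[
A^q=H^0(\omega_Y)^q\xrightarrow{\ (f_1,\ldots,f_q)\ }H^0(\omega_Y\otimes\cL)\longrightarrow H^1(\omega_Y\otimes\cZ_1).
\]
The image of $u$ in the last group lies in the image of $\varphi_1$, so it is zero. Therefore $u\in J$.
\end{proof}

\section{Grid Reductions}

To exclude elements from the core we need special reductions. Smith \cite{Smith} uses a single reduction, which becomes an Artinian complete intersection modulo some of the variables. We start instead from a monomial reduction inside $(X_1^{e_1},\ldots,X_s^{e_s})$, and we deform all but one of these powers so that they define a grid of arcs. Lagrange interpolation on the grid then obstructs membership. The relation we use is of Cayley--Bacharach type; for the link between cores and the Cayley--Bacharach property, see Fouli, Polini and Ulrich \cite{FPU}.

\begin{defn}\label{adm}
Let $H$ be a monomial ideal and let $1\le s\le d$. Let $v=(v_1,\ldots,v_s,0,\ldots,0)$ and $e=(e_1,\ldots,e_s)$, where $v_i$ and $e_i$ are positive integers for $i\le s$. The pair $(v,e)$ is \emph{admissible} for $H$ if there is an index $r\le s$ with $v_r=1$ such that the following hold.
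\begin{enumerate}
\item[(a)] The ideal $H$ has a reduction generated by monomials $X_i^{e_i}m$, each with $i\le s$ and $(X_i,X_r^{v_i})^{e_i}m\subseteq H$.
\item[(b)] For each $i\le s$ with $i\ne r$, we have $v_i\le e_r$ and $X_iX_r^{e_r-v_i}\in H_{[s]}$.
\end{enumerate}
We then define the monomial ideal
\[
C(v,e)=\Big\{u\in R: v(u\pi)>\sum_{i=1}^sv_ie_i\Big\}.
\]
\end{defn}

\begin{prop}\label{grid}
If $(v,e)$ is admissible for $H$, then $\core(HR_\p)\subseteq C(v,e)R_\p$ for every prime $\p$ of $R$.
\end{prop}

\begin{proof}
Since $C(v,e)$ contains a power of $\m_s$, we may assume that $\m_s\subseteq\p$. Given $u\in R\setminus C(v,e)$, we will find a reduction of $HR_\p$ that does not contain $u$. Put $\Lambda=\{1,\ldots,s\}\setminus\{r\}$. As $v_r=1$, the assumption on $u$ reads
\begin{equation}\label{small}
v(u)-e_r<\sum_{i\in\Lambda}v_i(e_i-1).
\end{equation}
Let $K=k(X_{s+1},\ldots,X_d)$, so that $R_\p\subseteq K[[X_1,\ldots,X_s]]$. Let $u^*\in K[X_1,\ldots,X_s]$ be the sum of the terms of $u$ of weight $v(u)$.

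\emph{Step 1: a family of reductions.} By (b), for $i\in\Lambda$ there is a monomial $m_i$ in $X_{s+1},\ldots,X_d$ with $m_iX_iX_r^{e_r-v_i}\in H$. For parameters $\alpha_{ij},\beta_i\in k$, put
\[
G_i=\prod_{j=1}^{e_i}(X_i-\alpha_{ij}X_r^{v_i})\quad(i\in\Lambda),\qquad
G_r=X_r^{e_r}+\sum_{i\in\Lambda}\beta_im_iX_iX_r^{e_r-v_i}.
\]
Let $J(\alpha,\beta)$ be the ideal obtained by replacing each generator $X_i^{e_i}m$ in (a) by $G_im$. Every monomial in the expansion of $G_im$ lies in $H$, so $J(\alpha,\beta)\subseteq H$.

Choose $N$ with $J(0,0)H^N=H^{N+1}$. The products of the $G_im$ with the generators of $H^N$ give vectors in $H^{N+1}R_\p/\p H^{N+1}R_\p$. These vectors depend polynomially on $(\alpha,\beta)$, and they span at $(0,0)$. Hence they span for all $(\alpha,\beta)$ in a nonempty Zariski open set $U$. By Nakayama's lemma, $J(\alpha,\beta)R_\p$ is a reduction of $HR_\p$ for $(\alpha,\beta)\in U$.

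\emph{Step 2: the choice of parameters.} Let $Z\subset k^s$ be the grid of points $p$ with $p_r=1$ and $p_i\in\{\alpha_{i1},\ldots,\alpha_{ie_i}\}$ for $i\in\Lambda$. Since $u^*$ is $v$-homogeneous, it remains nonzero when $X_r$ is set to $1$. As $k$ is infinite, we can fix $\alpha$ in the projection of $U$ so that the $\alpha_{ij}$ are distinct and nonzero, and $u^*(p)\ne0$ for all $p\in Z$. Define
\[
\phi_i(T)=\prod_{j=1}^{e_i}(T-\alpha_{ij}),\qquad c_p=\prod_{i\in\Lambda}\frac1{\phi_i'(p_i)},\qquad \ell_p(\beta)=1+\sum_{i\in\Lambda}\beta_im_ip_i.
\]
The rational function
\[
\Phi(\beta)=\sum_{p\in Z}\frac{c_p\,u^*(p)}{\ell_p(\beta)}
\]
over $K$ is nonzero. Indeed, if $\Lambda=\emptyset$ it consists of one nonzero term. Otherwise the $\ell_p$ are pairwise nonproportional polynomials of degree one, and $\Phi$ has a pole along each of them. So we can fix $\beta$, with entries in $k$, such that $(\alpha,\beta)\in U$, all $\ell_p(\beta)\ne0$, and $\Phi(\beta)\ne0$.

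\emph{Step 3: interpolation.} Suppose that $u\in J(\alpha,\beta)R_\p$. Then $u=\sum_{i\le s}h_iG_i$ with $h_i\in K[[X_1,\ldots,X_s]]$. Let $h$ be the component of $h_r$ of weight $v(u)-e_r$, which is zero if this number is negative. For $p\in Z$, the substitution $X_i\mapsto p_i\tau^{v_i}$ sends $G_i$ to $0$ for $i\in\Lambda$, and sends $G_r$ to $\ell_p(\beta)\tau^{e_r}$. Comparing coefficients of $\tau^{v(u)}$ gives $u^*(p)=h(p)\ell_p(\beta)$. Therefore
\[
\Phi(\beta)=\sum_{p\in Z}c_p\,h(p).
\]
By (\ref{small}), each monomial $X^b$ of $h$ has $b_i<e_i-1$ for some $i\in\Lambda$. For this $i$, the sum $\sum_j\alpha_{ij}^{b_i}/\phi_i'(\alpha_{ij})$ is the coefficient of $T^{e_i-1}$ in the Lagrange interpolation formula for $T^{b_i}$, so it vanishes. Hence
\[
\sum_{p\in Z}c_p\,p^b=\prod_{i\in\Lambda}\ \sum_{j=1}^{e_i}\frac{\alpha_{ij}^{b_i}}{\phi_i'(\alpha_{ij})}=0.
\]
It follows that $\Phi(\beta)=0$, a contradiction.
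\end{proof}

\begin{cor}\label{criterion}
Let $H$ be a monomial ideal, and let $C$ be a finite intersection of ideals $C(v,e)$ with $(v,e)$ admissible for $H$. If $C\subseteq\Gamma(H)$, then $\core(H)=\Gamma(H)=C$, and $\core(HR_\p)=CR_\p$ for every prime $\p$.
\end{cor}

\begin{proof}
Theorem \ref{BS} and Proposition \ref{grid} give $CR_\p\subseteq\core(HR_\p)\subseteq CR_\p$. With Lemma \ref{local} we then obtain $C\subseteq\Gamma(H)\subseteq\core(H)\subseteq CR_\m\cap R=C$.
\end{proof}

\section{Formulas for the Core}

We can now prove the main result. The notation is that of Definition \ref{stair}.

\begin{thm}\label{main}
Let $I$ be a staircase ideal, for instance any proper strongly stable ideal generated in degrees at most two. Then for every $n\ge1$,
\[
\core(I^n)=\Gamma(I^n)=\bigcap_{s\in S}\Big\{u\in R: w_s(u\pi)>n\big((\delta-1)s+g\big)\Big\}.
\]
Moreover, $\core(I^nR_\p)=\core(I^n)R_\p$ for every prime $\p$.
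\end{thm}

\begin{proof}
Write the right-hand side as $C=\bigcap_{s\in S}C_s$. We verify the hypotheses of Corollary \ref{criterion} for $H=I^n$.

We first show that $C\subseteq\Gamma(I^n)$. Take monomials $u\in C$ and $b\in(I_{[1]}\cdots I_{[d-1]})^n$, and let $s\in S$. For $g\le j<s$ we have $I_{[j]}\subseteq\m_g$, so $w_s(I_{[j]})\ge1$. For $j\ge s$ we have $w_s(I_{[j]})=w_s(I)\ge\delta$. Thus
\[
w_s(ub\pi)>n\big((\delta-1)s+g\big)+n(s-g)+n\delta(d-s)=nd\delta.
\]
By Lemma \ref{weights}, $ub\in\adj(I^{nd})$. Since $(I^n)_{[j]}=(I_{[j]})^n$, this proves that $u\in\Gamma(I^n)$.

It remains to write each $C_s$ as $C(v,e)$ for an admissible pair. Let $J$ be generated by the monomials
\begin{equation}\label{vertices}
(X_iX_j^{\delta-1})^n,\qquad\text{where $i\le g$ and either $j=i$ or $g<j\le\lambda_i$.}
\end{equation}
For any weight $v$, the number $v(I)$ is the least value of $v(X_iX_j^{\delta-1})$ with $i\le g$ and $j\le\lambda_i$. When $j\le g$, this value is at least $\min\{v(X_i^\delta),v(X_j^\delta)\}$. Hence $v(J)=v(I^n)$, and $J$ is a reduction of $I^n$. Now fix $s\in S$ and put $t=t_s$.

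\emph{Case 1: $t<g$.} Put $r=t+1$. Then $\lambda_r\le s$. Since $s=g$ or $s=\lambda_i$ for some $i\ge r$, in fact $\lambda_r=s$. Take $v=w_s$ and
\[
e_i=\begin{cases}n,& i\le t,\\ n\delta,& t<i\le g,\\ n(\delta-1),& g<i\le s.\end{cases}
\]
Then $v_r=1$ and $\sum v_ie_i=n\delta g+n(\delta-1)(s-g)=n((\delta-1)s+g)$, so $C(v,e)=C_s$. We check (a) for each monomial in (\ref{vertices}).
\begin{itemize}
\item If $i\le t$, write it as $X_i^{e_i}\cdot X_j^{n(\delta-1)}$. We have $(X_i,X_r^\delta)X_j^{\delta-1}\subseteq I$, because $X_r^\delta\in I$.
\item If $t<i=j$, write it as $X_i^{e_i}\cdot1$. We have $(X_i,X_r)^\delta\subseteq\m_g^\delta\subseteq I$.
\item If $t<i\le g<j$, then $j\le\lambda_i\le s$. Write it as $X_j^{e_j}\cdot X_i^n$. We have $(X_j,X_r)^{\delta-1}X_i\subseteq I$.
\end{itemize}
The $n$th powers of these inclusions give (a).

For (b), if $i\le t$ then $X_iX_{s+1}^{\delta-1}\in I$. So $X_i\in I_{[s]}$, and $X_iX_r^{(n-1)\delta}\in(I^n)_{[s]}$. If $t<i\le s$, then $X_iX_r^{\delta-1}\in X_r\m_s^{\delta-1}\subseteq I$, so $X_iX_r^{n\delta-1}\in I^n$.

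\emph{Case 2: $t=g$.} Every $\lambda_i$ exceeds $s$, so $s=g$. Take $v=w_g/\delta$, $r=1$ and $e_1=\cdots=e_g=n$. Then $C(v,e)=C_g$. Condition (a) holds because $(X_i,X_1)X_j^{\delta-1}\subseteq I$ for the indices in (\ref{vertices}). Condition (b) holds because $I_{[g]}=\m_g$.
\end{proof}

When $\delta=2$ we have $w_s(\pi)=s+t_s$, and the theorem gives (\ref{quadratic}). In particular, it recovers Smith's theorem in every characteristic, together with a converse.

\begin{cor}\label{converse}
Let $I$ be strongly stable of degree two and height $g\ge2$, with $X_1X_d\in I$. Then $\core(I)\subseteq I\m^{g-1}$. Equality holds if and only if $X_{g-1}X_d\in I$, that is, if and only if $I$ has the $G_d$ property.
\end{cor}

\begin{proof}
The core is defined by $w_s(u)>g-t_s$ for $s\in S$. The inequality for $s=\lambda_1=d$ gives $\core(I)\subseteq I\cap\m^{g+1}=I\m^{g-1}$. If $\lambda_{g-1}=d$, then $t_s\ge g-1$ for $s<d$, so the other inequalities hold on all of $I$. If $s=\lambda_{g-1}<d$, then $1\le t_s\le g-2$. In that case $X_1X_d^g\in I\m^{g-1}$ is not in the core, since $w_s(X_1X_d^g)=2\le g-t_s$.
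\end{proof}

For example, if $d=4$ and $I=X_1\m+(X_2,X_3)^2$, then
\[
\core(I)=\m^4\cap\big(X_1\m_3+(X_2,X_3)^3\big).
\]

We turn to principal strongly stable ideals. The smallest strongly stable ideal containing $X_{s_1}\cdots X_{s_\delta}$ is $\m_{s_1}\cdots\m_{s_\delta}$.

\begin{thm}\label{principal}
Let $I=\m_{s_1}\cdots\m_{s_\delta}$ with $1\le s_1\le\cdots\le s_\delta\le d$, and put $s_0=1$. Then
\[
\core(I)=\Gamma(I)=\prod_{l=1}^\delta\m_{s_l}^{s_{l-1}},
\]
and $\core(IR_\p)=\core(I)R_\p$ for every prime $\p$.
\end{thm}

\begin{proof}
Call the product $C$. We have
\[
\pi\in X_1\prod_{l}\m_{s_l}^{s_l-s_{l-1}}\qquad\text{and}\qquad I_{[1]}\cdots I_{[d-1]}=\prod_{l}\m_{s_l}^{d-s_l}.
\]
Hence $\pi\,C\,I_{[1]}\cdots I_{[d-1]}\subseteq X_1I^d$. A weight $v$ with $v(I)>0$ has $v_1>0$, since $X_1^\delta\in I$. Weights with $v(I)=0$ impose no condition in (\ref{adj}). It follows that $C\subseteq\Gamma(I)$.

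Listing the variables of a monomial in increasing order shows that $C$ is the intersection of the ideals $\m_{s_l}^{s_0+\cdots+s_{l-1}}$. Only the indices $l$ with $l=\delta$ or $s_l<s_{l+1}$ are needed. Fix such an $l$, and put $s=s_l$ and $r=1$. For $i\le s$, let $v_i=1$ and let $e_i$ be the number of $h\in\{1,\ldots,l\}$ with $s_h\ge i$. Then $\sum e_i=s_1+\cdots+s_l$, so $C(v,e)=\m_s^{s_0+\cdots+s_{l-1}}$. By Corollary \ref{criterion}, it remains to show that $(v,e)$ is admissible for $I$.

Let $B_i$ be the product of the factors $\m_{s_h}$ of $I$ with $s_h<i$ or $s_h>s$. Then $(X_i,X_1)^{e_i}B_i\subseteq I$. Given any weight $v'$, choose $i\le s$ with $v'_i$ minimal. Then $v'(\m_j)=v_i'$ for $i\le j\le s$, so $v'(X_i^{e_i}B_i)=v'(I)$. Thus $\sum_{i\le s}X_i^{e_i}B_i$ is a reduction of $I$, which gives (a). Finally, $e_1=l$ and $X_iX_1^{l-1}\in\m_{s_1}\cdots\m_{s_l}=I_{[s]}$ for $i\le s$, which gives (b).
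\end{proof}

We close with two examples in $R=k[X,Y,Z]$ that limit further extensions. The first shows that the core of a strongly stable ideal generated in one degree need not be integrally closed. In particular, it need not equal $\Gamma(I)$.

\begin{ex}\label{quartic}
Let $I=X^2\m^2+(XY^3,Y^4)$ and $Q=X\m+(Y^2)$. We have $(X^4,Y^4,X^2Z^2)\subseteq I\subseteq Q^2$, and these three ideals have the same integral closure. Put $v=(2,1,0)$, and let $J$ be any reduction of $I$. It is also a reduction of $Q^2$. By Theorem \ref{main}, it contains every $u\in\m^8$ with $v(u)\ge6$.

The weight four components of the elements of $I$ form the free $k[Z]$-module $E$ with basis $X^2Z^2$, $Y^4$. These two monomials are algebraically independent over $k[Z]$. The weight four components of the elements of $J$ form a submodule $E'$. The equation $JI^N=I^{N+1}$ gives $\Sym^{N+1}(E/E')=0$, so $E'=E$. Hence $J$ contains elements $X^2Z^2+f$ and $Y^4+f'$, where $f,f'\in I$ have weight at least five. Multiplying by $YZ^3$ shows that $X^2YZ^5$ and $Y^5Z^3$ lie in $J$.

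These two monomials therefore lie in $\core(I)$, and their product is $(XY^3Z^4)^2$. However, $XY^3Z^4$ is not in the reduction $(X^4,Y^4,X^2Z^2)$. So $\core(I)$ is not integrally closed.
\end{ex}

The second example shows that ``degrees at most two'' in Theorem \ref{main} cannot be replaced by ``degrees at most three'', since the core may then fail to localize.

\begin{ex}\label{cubic}
Let $I=(X^2,Y^3,XYZ,XY^2)$ and $f=XY^2$. For the weight $(3,2,1)$, the first three generators have weight six and are algebraically independent, while $f$ has weight seven. Let $J$ be a reduction of $IR_\m$. The argument of Example \ref{quartic} and Nakayama's lemma give $J+(f)=IR_\m$. So $J$ contains elements $X^2+af$, $Y^3+bf$ and $XYZ+cf$. Multiplying them by $Y^2$, $X$ and $Y$ respectively, we find
\[
J:f\supseteq(X+aY^2,\ Y+bX,\ Z+cY)=\m R_\m.
\]
Thus $X^2Z\in\m I\subseteq\core(IR_\m)$.

On the other hand, the $(X,Y)$-primary ideal $\mathfrak q=(XY,X^2-Y^3)$ is a reduction of $I$ locally at $(X,Y,Z-1)$. By Lemma \ref{local}, $\core(I)\subseteq\mathfrak q$. Since $X^2Z\notin\mathfrak qR_\m$, we conclude that $\core(I)R_\m\ne\core(IR_\m)$.
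\end{ex}

We do not have a formula for the core of an arbitrary strongly stable ideal. In particular, we do not know whether $\core(I)=\Gamma(I)$ for all strongly stable ideals generated in degree exactly three.

\end{document}
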